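\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\Ga}{{\mathbb G}_{a}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[Lemma]{Remark}

\title[The Elmer--Kohls separating set]
{A short proof of the Elmer--Kohls theorem on separating invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Elmer and Kohls found an explicit separating set for the kernel of the
Weitzenb\"ock derivation
$D_{n}=x_{0}\frac{\partial}{\partial x_{1}}+\ldots+x_{n-1}\frac{\partial}{\partial x_{n}}$
over a field of characteristic zero. We give a short, self-contained proof of
their theorem. A single translation of a polynomial in one variable takes the
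place of Roberts' isomorphism, and a sum of squares takes the place of a
computer-assisted hypergeometric summation.\\

\noindent{\bf Keywords:} Separating invariants, basic $\Ga$-actions,
Weitzenb\"ock derivation, symbolic method.\\
{\bf AMS Classification:} 13A50, 13N15
\end{abstract}

\maketitle

\section{Introduction}

When a group $G$ acts linearly on a vector space $V$ over a field $\kk$, one can
show that two points lie in different orbits by exhibiting an invariant
polynomial which takes different values on them. Generators of the invariant
ring $\kk[V]^G$ are often out of reach, but for this purpose much less is
needed. The relevant notion is due to Derksen and Kemper
\cite[Definition~2.3.8]{DerksenKemper}.

\begin{Def}
A subset $S\subseteq\kk[V]^G$ is \emph{separating} if any two points of $V$ on
which all elements of $S$ agree are points on which all invariants agree.
\end{Def}

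Throughout, $\kk$ is an arbitrary field of characteristic zero, $\Ga$ is its
additive group, and $n\ge1$. We write $V_n:=\kk^{n+1}$, with standard basis
$e_0,\ldots,e_n$ and coordinate ring $R_n:=\kk[x_0,\ldots,x_n]$.

\begin{Def}
The \emph{basic action} of $\Ga$ on $V_n$ is given by
\[
(t*a)_i:=\sum_{k=0}^{i}\frac{t^k}{k!}\,a_{i-k}
\qquad\text{for }t\in\kk,\ a=(a_0,\ldots,a_n)\in V_n.
\]
\end{Def}

Let $D_n$ be the derivation of $R_n$ with $D_nx_i=x_{i-1}$, where $x_{-1}:=0$.
Then $g(t*a)=(\exp(tD_n)g)(a)$ for $g\in R_n$, so the invariant ring is
$A_n:=\ker D_n$.

Elmer and Kohls \cite{ElmerKohls} constructed a separating set $E_n\subseteq A_n$
for every $n$. Outside a certain subspace $W\subseteq V_n$, their proof is an
application of the Slice Theorem. The work lies in two questions about $W$. The
first is what an arbitrary invariant looks like on $W$. They answer it by
extending the action to $\operatorname{SL}_2$ and using Roberts' isomorphism. The
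second, which arises when $4$ divides $n$, is whether a certain cubic invariant
is nonzero on $W$. They reduce this by a semitransvectant calculation to an
alternating binomial sum, which they evaluate with Zeilberger's algorithm.

Dufresne, Elmer and Sezer \cite{DES} extended the theorem to decomposable
representations. They treat the first question by the same method and quote
\cite{ElmerKohls} for the second. Two other answers to the first question are
available. Dufresne and Kraft \cite[Theorem~6.1]{DufresneKraft} describe the
quotient map on $W$, and on its analogue in any representation, using the
representation theory of $\operatorname{SL}_2$. Dufresne and Kohls
\cite[Proposition~3.1 and Section~4]{DufresneKohls} realise suitable pairs of
points of $W$ as limits of pairs lying in a common orbit. Their curves are
obtained by inverting a matrix of reciprocal factorials, and the limits are
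computed with binomial identities.

Here we answer each question in a few lines. For the first we use the limit idea
of Dufresne and Kohls, and observe that a suitable curve can simply be written
down: with points viewed as polynomials $P(z)$, it is $(1+uz)^mP(z)$, where
$m=\lceil n/2\rceil$. For the second we write the cubic in its classical symbolic
form, where the coefficient in question is, up to a nonzero factor, a sum of
squares of integers. The resulting proof quotes no earlier result. It uses no
action of $\operatorname{SL}_2$, and no binomial sum has to be evaluated.

Section~2 states the theorem. Section~3 answers the first question, and
Section~4 deduces the theorem, leaving the construction of the cubic to
Section~5. There we also check that this cubic is the very one used in
\cite{ElmerKohls}.

\section{Background and statement of results}

We fix the notation
\[
m:=\lceil n/2\rceil,\qquad W:=\{a\in V_n : a_0=\ldots=a_{m-1}=0\}.
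\]
Following \cite{ElmerKohls}, put $f_0:=x_0$, $s_0:=x_1$ and
\begin{align*}
f_j&:=\frac12\sum_{k=0}^{2j}(-1)^kx_kx_{2j-k} &&(1\le j\le n/2),\\
s_j&:=\sum_{k=0}^{j}(-1)^k\,\frac{2j+1-2k}{2}\,x_kx_{2j+1-k} &&(1\le j<m),\\
\epsilon_{s_j}(x_i)&:=\sum_{k=0}^{i}\frac{(-1)^k}{k!}\,x_{i-k}\,s_j^k\,f_j^{\,i-k}
 &&(0\le j<m,\ 0\le i\le n).
\end{align*}
These polynomials satisfy
\[
D_nf_j=0,\qquad D_ns_j=f_j,\qquad D_n\epsilon_{s_j}(x_i)=0.
\]
Indeed, the first two identities are clear for $j=0$. For $j\ge1$ the sum
$D_nf_j$ telescopes, and the coefficient of $x_kx_{2j-k}$ in $D_ns_j$ is $(-1)^k$
for $k<j$ and $(-1)^j/2$ for $k=j$. Given these two identities, the sum
$D_n\epsilon_{s_j}(x_i)$ telescopes as well.

\begin{Theorem}[Elmer and Kohls {\cite[Theorem~2.1]{ElmerKohls}}]\label{MainTheorem}
Let $E_n$ consist of the invariants
\begin{align*}
&f_j &&(0\le j\le n/2),\\
&\epsilon_{s_0}(x_i) &&(2\le i\le n),\\
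&\epsilon_{s_j}(x_i) &&(1\le j<m,\ j\le i\le n),
\end{align*}
together with, if $4$ divides $n$, an invariant $w$ such that
\begin{equation}\label{wCondition}
w(a)=a_m^3\qquad\text{for all }a\in W.
\end{equation}
Such a $w$ exists and can be taken homogeneous of degree three, and $E_n$ is a
separating set for $A_n$.
\end{Theorem}

In \cite{ElmerKohls}, condition \eqref{wCondition} is written as
$\pi_{m,n}(w)=x_0^3$. The proof below works for every invariant $w$ satisfying
it.

\section{The restriction of invariants to $W$}

We identify $V_n$ with the space of polynomials in $z$ of degree at most $n$, by
\[
a\longleftrightarrow P(z)=\sum_{i=0}^{n}a_i\,\frac{z^{n-i}}{(n-i)!}.
\]
As $P^{(n-i)}(t)=(t*a)_i$, the point $t*a$ corresponds to $P(z+t)$. Thus an
invariant is a polynomial function of $P$ which is unchanged by translations of
$z$, and $W$ is the space of polynomials of degree at most $n-m$.

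\begin{Prop}\label{Restriction}
For all $f\in A_n$ and $a\in W$ we have
\[
f(a)=\begin{cases}
f(0)&\text{if $n$ is odd},\\
f\big((-1)^ma_me_m\big)&\text{if $n$ is even}.
\end{cases}
\]
\end{Prop}

\begin{proof}
The polynomial $P$ corresponding to $a$ has degree at most $n-m\le m$, so we may
write $P=\sum_{k=0}^mc_kz^k$. For $u\in\kk$ put
\[
Q_u(z):=(1+uz)^mP(z),\qquad
\tilde Q_u(z):=z^m\sum_{k=0}^mc_ku^{m-k}(uz-1)^k.
\]
Both have degree at most $m+\deg P\le n$, and their coefficients are polynomials
in $u$. For $u\ne0$ we have $\tilde Q_u(z)=Q_u(z-1/u)$, and therefore
$f(Q_u)=f(\tilde Q_u)$. Two polynomials in $u$ which agree on the infinite set
$\kk\setminus\{0\}$ also agree at $0$, so
\[
f(P)=f\big((-1)^mc_mz^m\big).
\]
If $n$ is odd, then $n-m<m$ and $c_m=0$. If $n=2m$, then $c_mz^m$ corresponds to
$a_me_m$.
\end{proof}

\begin{rem}
This also recovers the radical of the Hilbert ideal
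\cite[Proposition~3.1(a)]{ElmerKohls}. By Proposition~\ref{Restriction}, the
invariants without constant term lie in the prime ideal
$(x_0,\ldots,x_{\lfloor n/2\rfloor})R_n$, and this is the radical of
$(f_0,\ldots,f_{\lfloor n/2\rfloor})R_n$.
\end{rem}

\section{The separating property of $E_n$}

The division into cases below comes from \cite{ElmerKohls}. In the first case we
use the standard device of moving both points into the zero set of $s_j$, as in
\cite[Proposition~2.1]{DufresneKohls}.

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
The existence of $w$ is Lemma~\ref{Cubic} below. Suppose that all elements of
$E_n$ agree on $a,b\in V_n$. We show that all invariants do.

{\it 1st Case: $a$ and $b$ are not both in $W$.} Let $j<m$ be the least index
with $(a_j,b_j)\ne(0,0)$. On the $\Ga$-stable subspace $x_0=\ldots=x_{j-1}=0$, the
invariant $f_j$ equals $\pm x_j^2/2$, or $x_0$ if $j=0$. Hence the common value
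$c:=f_j(a)=f_j(b)$ is nonzero. We have $s_j(t*a)=s_j(a)+tc$, and likewise for
$b$. So after moving $a$ and $b$ within their orbits, which changes the value of
no invariant, we may assume $s_j(a)=s_j(b)=0$. Then
\[
\epsilon_{s_j}(x_i)(a)=c^ia_i,\qquad \epsilon_{s_j}(x_i)(b)=c^ib_i.
\]
If $j\ge1$, this gives $a_i=b_i$ for $i\ge j$, while $a_i=0=b_i$ for $i<j$. If
$j=0$, it gives $a_i=b_i$ for $i\ge2$, while $a_0=c=b_0$ and $a_1=0=b_1$. Either
way $a=b$.

{\it 2nd Case: $a,b\in W$.} If $n$ is odd, Proposition~\ref{Restriction} gives
$f(a)=f(0)=f(b)$ for all $f\in A_n$. So let $n=2m$. On $W$ we have
$f_m=\pm x_m^2/2$, whence $a_m=\pm b_m$. If $a_m=b_m$, we are done by
Proposition~\ref{Restriction}. Otherwise $a_m=-b_m\ne0$. Then $m$ is odd, since
for even $m$ the element $w\in E_n$ would separate $a$ and $b$. Applying
Proposition~\ref{Restriction} to $a$, to $b_me_m$ and to $b$, we get
\[
f(a)=f(b_me_m)=f(-b_me_m)=f(b)\qquad\text{for all }f\in A_n.\qedhere
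\]
\end{proof}

\section{The cubic invariant $w$}

In this section $n=2m=4p$. We use the notation of the classical symbolic method
(see \cite{KungRota}), but none of its theorems. Let $T$ be the space of
polynomials in $t_1,t_2,t_3$ of degree at most $n$ in each variable, write
$\partial_r:=\partial/\partial t_r$, and define a linear map
\[
U:T\rightarrow R_n,\qquad t_1^it_2^jt_3^k\mapsto i!\,j!\,k!\;x_ix_jx_k.
\]
The polynomial $\delta:=(t_1-t_2)(t_2-t_3)(t_3-t_1)$ has degree two in each
variable, so we may put
\[
h:=U(\delta^m).
\]
This is the classical cubic invariant with symbol $(ab)^m(bc)^m(ca)^m$; see for
instance \cite[Section~4]{Abdesselam}.

\begin{Lemma}\label{Cubic}
The cubic $h$ is invariant, and a scalar multiple $w$ of $h$ satisfies
\eqref{wCondition}.
\end{Lemma}

\begin{proof}
Since $D_n(i!\,x_i)=i\cdot(i-1)!\,x_{i-1}$ for $i\geq1$, we have
$D_n\circ U=U\circ(\partial_1+\partial_2+\partial_3)$. The derivation
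$\partial_1+\partial_2+\partial_3$ kills each factor of $\delta$, so $D_nh=0$.

Every monomial $x_ix_jx_k$ of $h$ has $i+j+k=3m$, and so vanishes on $W$ unless
$i=j=k=m$. Thus $h=(m!)^3\gamma\,x_m^3$ on $W$, where $\gamma$ is the coefficient
of $(t_1t_2t_3)^m$ in $\delta^m$. It remains to see that $\gamma\ne0$. Write
$\delta^p=\sum_\alpha d_\alpha t^\alpha$ in multi-index notation, with
$d_\alpha\in\mathbb Z$. From
$\delta(t_1^{-1},t_2^{-1},t_3^{-1})=-\delta/(t_1t_2t_3)^2$ and $m=2p$ we obtain
\[
\frac{\delta^m}{(t_1t_2t_3)^m}
=(-1)^p\Big(\sum_\alpha d_\alpha t^{\alpha}\Big)\Big(\sum_\alpha d_\alpha t^{-\alpha}\Big).
\]
Taking constant terms gives $\gamma=(-1)^p\sum_\alpha d_\alpha^2\ne0$.
\end{proof}

This completes the proof of Theorem~\ref{MainTheorem}. For example, when $n=4$
we have $\gamma=-6$ and
$w=x_2^3-3x_1x_2x_3+3x_1^2x_4+\frac92x_0x_3^2-6x_0x_2x_4$.

\begin{rem}
The number $(-1)^p\gamma$ is Dyson's constant term in three variables
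\cite{Dyson}. Its positivity is familiar in that setting, where it arises as the
mean of $|\delta|^{2p}$ over the unit torus. Its value is $(3p)!/(p!)^3$, which is
Dixon's identity; see \cite{Good} or \cite[Section~3]{Abdesselam} for elementary
proofs. We do not need the value.
\end{rem}

To obtain an invariant satisfying \eqref{wCondition}, Elmer and Kohls
\cite[proof of Lemma~5.4]{ElmerKohls} rescale the semitransvectant
\[
\bar w:=(n!)^2\sum_{k=0}^n(-1)^k\frac{(n-k)!}{k!}\,x_{n-k}\,\Delta_n^k(f_p),
\]
where $\Delta_n:=\sum_{i=0}^{n-1}(n-i)(i+1)x_{i+1}\frac{\partial}{\partial x_i}$.
The last lemma is not needed above. It shows that their choice of $w$ is the same
polynomial as ours, so that the two sets $E_n$ coincide.

\begin{Lemma}
We have $\bar w=\dfrac{(n!)^2}{2\cdot m!}\,h$.
\end{Lemma}

\begin{proof}
On monomials one sees that
$\Delta_n\circ U=U\circ\sum_r(nt_r-t_r^2\partial_r)$. The derivation
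$\sum_rt_r^2\partial_r$ multiplies $t_i-t_j$ by $t_i+t_j$, and hence multiplies
$\delta^m$ by $n(t_1+t_2+t_3)$. So $\Delta_nh=0$. Put
$h_i:=\partial h/\partial x_i$. Differentiating $\Delta_nh=0$ with respect to
$x_{n-k}$ gives
\[
\Delta_nh_{n-k}=-(k+1)(n-k)\,h_{n-k-1}\qquad(0\le k<n).
\]
The polynomial $\delta^m$ is symmetric, and its coefficient of $t_3^n$ is
$(t_1-t_2)^m$. Therefore
\[
h_n=3\cdot n!\,m!\sum_{i=0}^m(-1)^ix_ix_{m-i}=6\cdot n!\,m!\,f_p,
\]
and induction on $k$ yields
\[
\Delta_n^k(f_p)=\frac{(-1)^k\,k!}{6\cdot m!\,(n-k)!}\,h_{n-k}\qquad(0\le k\le n).
\]
Substitute this into $\bar w$ and apply Euler's identity $\sum_ix_ih_i=3h$.
\end{proof}

\end{document}
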